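\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}

\title{Optimal Neumann rectangles converge to the square:\\ a short elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van den Berg, Bucur and Gittins proved that rectangles of unit area maximising the $k$th Neumann eigenvalue converge to the square at a power rate, and found two-term asymptotics for the maximum. We give a two-page proof which quotes only Pick's formula. A telescoping inequality shows that every maximiser has sides at most $12$. Pick's formula and an averaging argument then give the required lattice point estimate, without exponential sums or Fourier analysis. Any sharper lattice point estimate can be substituted for this last step. Huxley's gives the exponents of the original paper.
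\end{abstract}

\section{Introduction}

For $b\ge1$ let $R_b=(0,b)\times(0,1/b)$, and let
\[
\Lambda_b=\{(p/b,\,qb):p,q\in\Z\},
\]
a lattice of covolume $1$. The Neumann eigenvalues $0=\mu_0(R_b)<\mu_1(R_b)\le\cdots$ are the numbers $\pi^2|v|^2$ with $v\in\Lambda_b\cap[0,\infty)^2$. Write $D(z,r)$ for the open disc with centre $z$ and radius $r$, and put
\[
M_b(z,r)=\#\bigl(\Lambda_b\cap D(z,r)\bigr),\qquad
N_b(r)=\#\bigl(\Lambda_b\cap D(0,r)\cap[0,\infty)^2\bigr).
\]
Thus $N_b(r)$ counts the eigenvalues strictly below $\pi^2r^2$, including $\mu_0$.

The rates in the theorem are expressed through the exponent in the circle problem. Call $\theta\in(\frac12,1)$ \emph{admissible} if
\begin{equation}\label{adm}
M_b(0,r)=\pi r^2+O(r^\theta)\qquad\text{uniformly for } r\ge1,\ 1\le b\le12 .
\end{equation}
Since the bounds are continuous in $r$, it makes no difference here whether discs are open or closed.

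\begin{theorem}
Admissible exponents exist: $11/12$ is one. For every admissible $\theta$ the following hold.
\begin{enumerate}
\item[\rm(i)] For each $k\ge1$ the supremum $\mu_k^*=\sup_{b\ge1}\mu_k(R_b)$ is attained, and every maximiser $b_k^*$ is at most $12$.
\item[\rm(ii)] For any choice of maximisers, $b_k^*=1+O(k^{(\theta-1)/4})$. In particular, $R_{b_k^*}$ converges to the unit square in the Hausdorff metric.
\item[\rm(iii)] $\mu_k^*=4\pi k-8(\pi k)^{1/2}+O(k^{\theta/2})$.
\end{enumerate}
\end{theorem}

This contains Theorem 1 of van den Berg, Bucur and Gittins \cite{BBG}. That theorem asserts that maximisers exist and that, for some $\theta\in(\frac12,1)$, statement (ii) holds and (iii) holds with the larger remainder $O(k^{(\theta+1)/4})$. The authors add that one may take $\theta=131/208+\varepsilon$, because they quote \eqref{adm} with this exponent from Huxley \cite{H}. The same quotation gives the same value here.

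\paragraph{Earlier proofs.}
The general plan is due to Antunes and Freitas \cite{AF}, who treated Dirichlet eigenvalues: first exclude long rectangles, then apply a lattice point estimate.

In \cite{BBG} the first step takes three lemmas, among them a numerical bound on $b_k^*/\sqrt k$, and yields $\limsup b_k^*\le43$. The proof also uses P\'olya's inequality, Huxley's theorem, and Jarn\'{\i}k's theorem to control multiplicities.

The simplest proof we know is that of Laugesen and Liu \cite{LL}, who treat general concave curves. They exclude long rectangles by a two-term lower bound for the counting function \cite[Proposition 14]{LL}. It is proved by two different geometric constructions, according to the length of an intercept. They then obtain the exponent $2/3$ by cutting the region into three parts and applying Euler--Maclaurin summation and van der Corput's theorem on sawtooth sums.

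Gittins and Larson \cite{GL} extend the theorem to cuboids. In the plane they use the bound of \cite{LL} and quote \eqref{adm}. The remainder $O(k^{\theta/2})$ in (iii) already follows from their work. Marshall \cite{M} treats smooth convex bodies by Poisson summation and Fourier decay, with a separate argument for extreme stretching. The recent Robin analogue \cite{BaL} also rests on Poisson summation.

\paragraph{What is new.}
The contribution is the proof. We keep the plan of \cite{AF} and simplify both of its ingredients.
\begin{itemize}
\item Lemma \ref{long} is a two-term bound of the kind used in \cite{LL}. We derive it from one telescoping inequality, valid for all $r$ and $b$, with no case distinction and no geometric construction.
\item Lemma \ref{pick} proves \eqref{adm} with $\theta=11/12$. Pick's formula gives the upper bound for all centres at once, and the lower bound follows by averaging over the centre. This replaces the analytic machinery in the proofs above.
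\end{itemize}
The comparison with the square in Section \ref{main} needs neither P\'olya's inequality nor any information on multiplicities.

If \eqref{adm} is quoted, as in \cite{BBG,GL}, then Sections \ref{sec:long} and \ref{main} are the entire proof. Section \ref{sec:pick} shows that the theorem as stated in \cite{BBG} needs no such quotation. We do not reprove the smaller exponents $2/3$ and $131/208+\varepsilon$ in the circle problem; see \cite[\S3.1]{IKKN} for these.

Some ideas in Section \ref{sec:pick} are classical. B\'ar\'any and Larman \cite{BL} approach the circle problem through the convex hull of the lattice points, and estimate the area that the hull misses. Our averaging step avoids that estimate. Separating short from long boundary steps goes back to Jarn\'{\i}k \cite{J}, and averaging over the centre is familiar from Kendall \cite{K}.

\section{A telescoping inequality}\label{sec:long}

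\begin{lemma}\label{long}
For all $r>0$ and $b\ge1$,
\[
N_b(r)\ \ge\ \frac{\pi r^2}{4}+\frac{rb}{6}.
\]
\end{lemma}

\begin{proof}
Let $u(t)=\max(1-b^2t^2/r^2,\,0)$, a convex nonincreasing function of $t^2$. For $q\ge0$ and $0\le s\le1$ we have $(q+s)^2\ge(1-s^2)q^2+s^2(q+1)^2$, the difference being $2qs(1-s)$. Hence $u(q+s)\le(1-s^2)u(q)+s^2u(q+1)$. Since $0\le u(q+s)\le u(q)\le1$, it follows that
\[
\sqrt{u(q)}-\sqrt{u(q+s)}\ \ge\ \frac{u(q)-u(q+s)}2\ \ge\ \frac{s^2}{2}\bigl(u(q)-u(q+1)\bigr).
\]
Integrate over $s\in[0,1]$ and sum over $q=0,1,2,\dots$. The right side telescopes to $u(0)/6=1/6$.

The points counted by $N_b(r)$ in row $q$ are those with $0\le p<rb\sqrt{u(q)}$, and there are at least $rb\sqrt{u(q)}$ of them. Therefore
\[
N_b(r)\ \ge\ rb\sum_{q\ge0}\sqrt{u(q)}\ \ge\ rb\left(\int_0^\infty\!\sqrt{u(t)}\,dt+\frac16\right)=\frac{\pi r^2}4+\frac{rb}6 .\qedhere
\]
\end{proof}

\section{Comparison with the square: proof of (i)--(iii)}\label{main}

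Fix $k\ge1$, and let $b\ge1$ be any number with $\mu_k(R_b)\ge\mu_k(R_1)$. Write $\mu_k(R_b)=\pi^2r^2$. Then $r\ge1$, since $\mu_1(R_1)=\pi^2$. By the definition of the counting function,
\begin{equation}\label{sandwich}
N_b(r)\ \le\ k\ \le\ N_1(t)-1\qquad\text{for every } t>r .
\end{equation}
We use this twice, each time letting $t\downarrow r$.

\medskip\noindent\emph{Part (i).}
We have $N_1(t)\le\pi t^2/4+2t+1$. Indeed, at most $2t+1$ of the counted points lie on the axes, and each of the others is the upper right corner of its own unit square in the quarter disc. So Lemma \ref{long} and \eqref{sandwich} give
\begin{equation}\label{rough}
\frac{rb}6\ \le\ k-\frac{\pi r^2}4\ \le\ 2r .
\end{equation}
Thus $b\le12$, and the supremum may be taken over $[1,12]$. It is attained because $\mu_k(R_b)$ is continuous in $b$: replacing $b$ by $cb$, with $c\ge1$, changes each eigenvalue by a factor between $c^{-2}$ and $c^2$.

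\medskip\noindent\emph{Parts (ii) and (iii).}
By \eqref{rough}, $r^2\le4k/\pi\le(r+4/\pi)^2$, so
\begin{equation}\label{radius}
r=2(k/\pi)^{1/2}+O(1).
\end{equation}
The four closed quadrants cover each point off the axes once, and each nonzero point on the axes twice. Hence $4N_b(t)=M_b(0,t)+2tb+2t/b+O(1)$. If $\theta$ is admissible, this gives
\[
N_b(t)=\frac{\pi t^2}4+\frac t2\Bigl(b+\frac1b\Bigr)+O(t^\theta)
\qquad\text{uniformly for } t\ge1,\ 1\le b\le12 .
\]
Inserting this on both sides of \eqref{sandwich}, we obtain
\begin{equation}\label{fine}
\frac r2\Bigl(b+\frac1b\Bigr)-Cr^\theta\ \le\ k-\frac{\pi r^2}4\ \le\ r+Cr^\theta ,
\end{equation}
where $C$ depends only on $\theta$. Comparing the two ends and using \eqref{radius},
\[
(b-1)^2=b\Bigl(b+\frac1b-2\Bigr)\le48\,C\,r^{\theta-1}=O(k^{(\theta-1)/2}).
\]
Since $b+1/b\ge2$, \eqref{fine} also gives $k-\pi r^2/4=r+O(r^\theta)$. By \eqref{radius} again,
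\[
\mu_k(R_b)=\pi^2r^2=4\pi k-4\pi r+O(r^\theta)=4\pi k-8(\pi k)^{1/2}+O(k^{\theta/2}).
\]
The Hausdorff distance between $R_b$ and $R_1$ is at most $b-1$. Taking $b=b_k^*$ proves (ii) and (iii).\qed

\section{An admissible exponent from Pick's formula}\label{sec:pick}

We use Pick's formula \cite{P} in the following form. Let $P$ be a closed convex polygon of positive area whose vertices lie in a lattice of covolume $1$. If $m$ lattice points lie on its boundary, then $P$ contains exactly $\operatorname{area}(P)+m/2+1$ lattice points.

\begin{lemma}\label{pick}
The exponent $11/12$ is admissible.
\end{lemma}

\begin{proof}
Let $1\le b\le12$. All constants in this proof are absolute. The cell $K=[-\frac1{2b},\frac1{2b})\times[-\frac b2,\frac b2)$ has area $1$, its translates by $\Lambda_b$ tile the plane, and
\[
D(0,\tfrac1{24})\subset K\subset D(0,7).
\]
So every disc of radius $7$ contains a lattice point, and for each $t>0$ there are $O(t^2)$ nonzero lattice vectors of length at most $t$. In particular \eqref{adm} is trivial for bounded $r$, and we may assume that $r$ is large.

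\medskip\noindent\emph{Upper bound, for every centre $z$.}
Let $P$ be the convex hull of $\Lambda_b\cap D(z,r)$. It has positive area because $r$ is large. The line through an edge of $P$ cuts off from the disc an open cap containing no lattice point. A cap of height $h$ contains a disc of diameter $h$, so $h<14$. The edge therefore has length at most $2\sqrt{h(2r-h)}\le11\sqrt r$.

Walk once around the boundary of $P$, stepping from each lattice point to the next, and let $m$ be the number of steps. As $P$ is convex and lies in the disc, the steps have total length at most $2\pi r$. So at most $2\pi r^{3/4}$ of them are longer than $r^{1/4}$. By convexity, all steps equal to a given vector $v$ lie on one edge, so there are at most $11\sqrt r/|v|$ of them. Hence
\[
m\ \le\ 2\pi r^{3/4}+11\sqrt r\sum_{\substack{v\in\Lambda_b\\ 0<|v|\le r^{1/4}}}\frac1{|v|}\ =\ O(r^{3/4}),
\]
because each dyadic annulus $t/2<|v|\le t$ contributes $O(t)$ to the sum. Since $\operatorname{area}(P)\le\pi r^2$, Pick's formula gives a constant $C_0>0$ such that
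\begin{equation}\label{upper}
M_b(z,r)\ \le\ \pi r^2+C_0r^{3/4}\qquad\text{for all $z$ and all large $r$.}
\end{equation}

\medskip\noindent\emph{Lower bound, by averaging.}
Put $\delta=r^{-1/12}\le\frac1{24}$ and $\rho=r-\delta$. Because $K$ tiles the plane,
\[
\int_KM_b(z,\rho)\,dz=\sum_{v\in\Lambda_b}\operatorname{area}\bigl(K\cap D(v,\rho)\bigr)=\pi\rho^2 .
\]
So the function $F(z)=\pi\rho^2+C_0r^{3/4}-M_b(z,\rho)$ has integral $C_0r^{3/4}$ over $K$, and it is nonnegative by \eqref{upper}. If $|z|<\delta$, then $D(z,\rho)\subset D(0,r)$, and so $F(z)\ge\pi\rho^2-M_b(0,r)$. Integrating over $D(0,\delta)\subset K$ gives
\[
\pi\delta^2\bigl(\pi\rho^2-M_b(0,r)\bigr)\ \le\ C_0r^{3/4}.
\]
Therefore
\[
M_b(0,r)\ \ge\ \pi r^2-2\pi r\delta-C_0r^{3/4}\delta^{-2}=\pi r^2-(2\pi+C_0)\,r^{11/12}.
\]
Together with \eqref{upper}, this is \eqref{adm} with $\theta=11/12$.
\end{proof}

This completes the proof of the theorem.

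\begin{thebibliography}{99}

\bibitem{AF} P.~R.~S. Antunes and P. Freitas, Optimal spectral rectangles and lattice ellipses, \emph{Proc. R. Soc. A} 469 (2013), 20120492.

\bibitem{BL} I. B\'ar\'any and D.~G. Larman, The convex hull of the integer points in a large ball, \emph{Math. Ann.} 312 (1998), 167--181.

\bibitem{BaL} M. Baur and S. Larson, Robin counting functions on cuboids in the critical scaling regime, arXiv:2609.02297 (2026).

\bibitem{BBG} M. van den Berg, D. Bucur and K. Gittins, Maximising Neumann eigenvalues on rectangles, \emph{Bull. Lond. Math. Soc.} 48 (2016), 877--894; arXiv:1512.00224.

\bibitem{GL} K. Gittins and S. Larson, Asymptotic behaviour of cuboids optimising Laplacian eigenvalues, \emph{Integral Equations Operator Theory} 89 (2017), 607--629; arXiv:1703.10249.

\bibitem{H} M.~N. Huxley, Exponential sums and lattice points III, \emph{Proc. London Math. Soc.} (3) 87 (2003), 591--609.

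\bibitem{IKKN} A. Ivi\'c, E. Kr\"atzel, M. K\"uhleitner and W.~G. Nowak, Lattice points in large regions and related arithmetic functions: recent developments in a very classic topic, arXiv:math/0410522.

\bibitem{J} V. Jarn\'{\i}k, \"Uber die Gitterpunkte auf konvexen Kurven, \emph{Math. Z.} 24 (1926), 500--518.

\bibitem{K} D.~G. Kendall, On the number of lattice points inside a random oval, \emph{Quart. J. Math. Oxford} 19 (1948), 1--26.

\bibitem{LL} R.~S. Laugesen and S. Liu, Optimal stretching for lattice points and eigenvalues, \emph{Ark. Mat.} 56 (2018), 111--145. Numbering as in arXiv:1609.06172.

\bibitem{M} N.~F. Marshall, Stretching convex domains to capture many lattice points, \emph{Int. Math. Res. Not.} (2020), 2918--2951; arXiv:1707.00682.

\bibitem{P} G. Pick, Geometrisches zur Zahlenlehre, \emph{Sitzungsber. Lotos (Prag)} 19 (1899), 311--319.

\end{thebibliography}

\end{document}
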